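\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\proof}{\noindent{\em Proof. }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Acal}{{\cal A}}
\newcommand{\Ecal}{{\cal E}}
\newcommand{\Hcal}{{\cal H}}

\begin{document}

\title{Replacing a Conic of the Veronese Surface in $\PG(5,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Remove a conic from the Veronese surface in $\PG(5,q)$, $q$ a power of an odd
prime $p$. Let $m(q)$ be the largest number of points that can then be added
so that no hyperplane contains more than $2q$ points. Havlicek's model of
Witt's $5$--$(12,6,1)$ design is the case $m(3)=3$. We show that the added
points must form an exterior set of internal points of the conic, so that
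$m(q)\leq q$ by counting. The main result halves this bound: for $q\equiv1\pmod4$ the
number $m(q)$ is $(q+1)/2$ or $(q+3)/2$. For $q\equiv3\pmod4$ we prove
$0\leq m(q)-(q+3)/2\leq 8(\sqrt q+q/p)$, and $m(q)\leq(3/4+o(1))q$ regardless
of the characteristic.
\end{abstract}

\section{Introduction}

Let $F$ be a finite field of odd order $q$ and characteristic $p$, let $\chi$ be
its quadratic character, and put
\[ k:=(q+1)/2. \]
The {\em Veronese surface}\/ in $\PG(5,q)$ is the image of $\PG(2,q)$ under
\[ F(x_0,x_1,x_2)\mapsto F(x_0^2,x_0x_1,x_0x_2,x_1^2,x_1x_2,x_2^2); \]
see \cite[Chapter 25]{HT}. The line $x_0=0$ goes over to a conic $\Gamma$,
whose plane we call $\Ecal$. The other $q^2$ points of the surface form the set
$\Acal$. We describe hyperplanes by non-zero polynomials $Q\in F[x_1,x_2]$ of
degree at most two, and points by non-zero linear functionals $\lambda$ on the
space of these polynomials. Then $\Acal$ is given by the evaluations at the
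elements of $F^2$, and $\Ecal$ by the functionals which annihilate all
polynomials of degree at most one.

We need the following facts about a conic in a plane of odd order
\cite[Chapter 8]{H}. A point is {\em internal}\/ if it lies on no tangent. Such
a point is on $k$ external lines. An external line carries $k$ internal points,
and a bisecant carries $k-1$. A point set is an {\em exterior set}\/ if any two
of its points are joined by an external line.

The largest hyperplane sections of $\Acal$ have $2q$ points. Call a point set
$\Delta\subset\PG(5,q)\setminus\Acal$ a {\em replacement}\/ for $\Gamma$ if
\begin{equation}\label{repl}
\#\bigl(\Hcal\cap(\Acal\cup\Delta)\bigr)\leq 2q
\quad\mbox{for every hyperplane }\Hcal,
\end{equation}
and let $m(q)$ be the maximal size of a replacement. Havlicek
\cite[Theorem 1]{Hav1} proved that for $q=3$ the three internal points of
$\Gamma$ complete $\Acal$ to a $12$--set with intersection numbers $0$, $3$,
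$6$, which is a point model of Witt's $5$--$(12,6,1)$ design. Thus they form a
replacement. Theorem~\ref{t-char} extends his construction to all odd $q$ and
shows that there are no replacements of any other kind. Our main concern is
their size. Theorem~\ref{t-one} determines $m(q)$ to within one point for all
$q\equiv1\pmod 4$. Theorem~\ref{t-three} treats $q\equiv3\pmod4$. It is
asymptotically sharp as $p\to\infty$, but it does not give the exact value.
Earlier work on exterior sets is discussed in Remark~\ref{r-earlier}.

\section{From $9+3$ to $q^2+m(q)$}

First we reduce the problem to the plane $\Ecal$.

\begin{theo}\label{t-char}
A set $\Delta$ is a replacement for $\Gamma$ if, and only if, it is an exterior
set of internal points of\/ $\Gamma$. In this case $\#\Delta\leq q$.
\end{theo}
\proof
Let $\lambda$ represent a point of a replacement $\Delta$. If $u\neq0$ is a
linear form in $x_1,x_2$ and $a,b\in F$ are distinct, then $(u-a)(u-b)$ has
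$2q$ zeros. Hence
\begin{equation}\label{avoid}
\lambda(u^2)-(a+b)\lambda(u)+ab\,\lambda(1)\neq0 .
\end{equation}
Suppose that $\lambda(1)\neq 0$, say $\lambda(1)=1$. Take for $(a,b)$ the pairs
$(\lambda(u),\lambda(u)+1)$ and $(\lambda(u)-1,\lambda(u)+1)$. We find that the
binary quadratic form $u\mapsto\lambda(u^2)-\lambda(u)^2$ is anisotropic and
omits the value $1$. Over a finite field this is impossible. So $\lambda(1)=0$.
Every element of $F$ is a sum of two distinct elements, whence (\ref{avoid})
forces $\lambda(u)=0$ and $\lambda(u^2)\neq0$ for all $u\neq 0$. The hyperplanes
$u^2$ cut $\Ecal$ in the tangents of $\Gamma$. Thus $\lambda$ is an internal
point of $\Gamma$. Each bisecant is cut out by a hyperplane $uv$ with
independent linear forms $u,v$. That hyperplane contains $2q-1$ points of
$\Acal$, and so at most one point of $\Delta$. Therefore $\Delta$ is an exterior
set.

Conversely, let $\Delta$ be an exterior set of internal points. It is covered
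by the $q$ bisecants through a point of $\Gamma$, so $\#\Delta\leq q$. As in
\cite{Hav1}, we sort the hyperplanes $\Hcal$ by their intersection with $\Ecal$,
that is, by the quadratic part $Q_2$ of their polynomial.
\begin{enumerate}
\item $Q_2=0$: Here $\Hcal$ contains $0$ or $q$ points of $\Acal$, and all of
$\Delta$.
\item $Q_2$ is irreducible: We get an external line. There are $1$ or $q+1$
points of $\Acal$ and at most $k\leq q-1$ points of $\Delta$ in $\Hcal$.
\item $Q_2$ has rank one: We get a tangent. There are $0$, $q$, or $2q$ points
of $\Acal$ and no points of $\Delta$ in $\Hcal$.
\item $Q_2$ is a product of independent linear forms: We get a bisecant. There
are $q-1$ or $2q-1$ points of $\Acal$ and at most one point of $\Delta$ in
$\Hcal$.
\end{enumerate}
In each case (\ref{repl}) holds.
\qed

From now on we identify the point $\lambda$ of $\Ecal$ with the binary quadratic
form $u\mapsto\lambda(u^2)$, taken up to scalars and written in variables $X,Y$.
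The points of $\Gamma$ become the degenerate forms, the internal points become
the irreducible forms, and the external lines become the pencils without a
degenerate non-zero member.

\begin{remark}\label{r-ex}
{\em
The internal points on an external line show that $m(q)\geq k$. Let
$q\equiv3\pmod4$. The form
\[ c(X^2+Y^2)+a(X^2-Y^2)+2bXY \]
has determinant $c^2-a^2-b^2$, and it is irreducible exactly when this is a
non-zero square. The line $c=0$ is external, and its $k$ internal points are
those where $a^2+b^2$ is a non-square. Each of them is joined to $X^2+Y^2$ by an
external line. Hence $m(q)\geq k+1$. For $q=3$ this is the diagonal triangle of
$\Gamma$. It has two points on each external line and one on each bisecant, so
the four cases above return the numbers $0,3,6$ of \cite{Hav1}.

The forms $(X-aY)^2-dY^2$ and $(X-a'Y)^2-d'Y^2$ span an external line exactly
when $((a-a')^2-d-d')^2-4dd'$ is a non-square. So the four forms
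$(X\pm2Y)^2-2Y^2$, $(X\pm Y)^2-3Y^2$ show that $m(5)\geq4=k+1$.
}
\end{remark}

Let $\Delta$ be a replacement, given by forms $f_1,\ldots,f_n$ with
$f_j(1,0)=1$. Let $x$ run through the $q+1$ vectors $(1,0)$ and $(t,1)$,
$t\in F$. For a complex character $\psi$ of $F^\times$ and for $s=1,2$ put
\[ M_\psi:=\bigl(\psi(f_j(x))\bigr)_{j,x},\qquad
   r_s:=\mathrm{rank}_F\bigl(f_j(x)^{-s}\bigr)_{j,x}. \]
Characters of the same order are Galois conjugate. So the complex rank of
$M_\psi$ depends only on the order $e$ of $\psi$; we denote it by $R_e$. All our
upper bounds rest on the next lemma.

\begin{lemma}\label{l-rank}
We have $r_1\leq R_{q-1}$ and $r_2\leq R_{(q-1)/2}$. Moreover,
\begin{eqnarray}
R_{q-1}\leq k &&\mbox{if } q\equiv1\pmod4,\label{rank1}\\
R_{q-1}+R_{(q-1)/2}\leq 2k &&\mbox{if } q\equiv3\pmod4.\label{rank3}
\end{eqnarray}
\end{lemma}
\proof
Let $\omega$ be the character that takes a generator $\xi$ of $F^\times$ to a
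primitive $(q-1)$--th root of unity $\zeta$. The ring homomorphism
${\mathbb Z}[\zeta]\to F$ with $\zeta\mapsto\xi$ takes $M_{\omega^{-s}}$ to
$(f_j(x)^{-s})$. It cannot increase the rank, which gives the first assertion.

Fix $i,j$, possibly equal. Then $f_i,f_j$ lie on an external line. Let $A,B$ be
symmetric matrices spanning that pencil. The matrix $J:=A^{-1}B$ has no
eigenvalue in $F$, so $F[J]$ is a field of order $q^2$. It contains a matrix $S$
whose square is a non-square scalar $\eta\in F$. From $J^{\rm T}A=AJ$ we get
$S^{\rm T}A=AS$, and hence $S^{\rm T}AS=\eta A$ and $S^{\rm T}BS=\eta B$. Thus
$f(Sx)=\eta f(x)$ for every form $f$ of the pencil. The terms of
\[ \sum_x \chi(f_i(x))\,\psi(f_i(x))\,\overline{\psi(f_j(x))} \]
depend only on the points $Fx$ of the projective line. Now $S$ permutes these
points and reverses the sign of each term. So the sum is zero.

Consequently the row spaces of $M_{\chi\psi}$ and $M_\psi$ are orthogonal in
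${\mathbb C}^{2k}$. Take $\psi=\omega$. The order of $\chi\omega=\omega^k$ is
$q-1$ if $k$ is odd, and $(q-1)/2$ if $k$ is even. This proves (\ref{rank1})
and (\ref{rank3}).
\qed

We write $f_j$ also for the monic irreducible polynomial $f_j(T,1)\in F[T]$.

\begin{lemma}\label{l-rel}
For $s=1,2$ there is a subspace $V_s\subset F[T]$ of dimension $n-r_s$ whose
elements have degree at most $2s(n-1)-2k$, and such that, for each $j$, the
multiples of $f_j^s$ in $V_s$ form a subspace of codimension at most one.
\end{lemma}
\proof
Let $c\in F^n$ be a linear relation among the rows of $(f_j(x)^{-s})$, and put
$\Pi:=f_1\cdots f_n$. The column $x=(1,0)$ gives $\sum c_j=0$. So
$\sum c_j(\Pi/f_j)^s$ has degree at most $2s(n-1)-1$. By the other columns it
vanishes on $F$, whence
\[ \sum_j c_j(\Pi/f_j)^s=(T^q-T)\,g_c,\qquad \deg g_c\leq 2s(n-1)-2k. \]
If $c_j=0$, then $f_j^s$ divides $g_c$. If $c_j\neq0$, then $f_j$ does not
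divide $g_c$. Hence the linear mapping $c\mapsto g_c$ is injective, and its
image has the required properties.
\qed

\begin{theo}\label{t-one}
If $q\equiv1\pmod4$, then
\[ \frac{q+1}2\leq m(q)\leq\frac{q+3}2 . \]
The upper bound is attained for $q=5$.
\end{theo}
\proof
In view of Remark~\ref{r-ex} it remains to exclude a replacement with $n=k+2$.
Lemma~\ref{l-rank} gives $r_1\leq k$. So $V_1$ has a two--dimensional subspace
$V$, and all its elements have degree at most two. For each $j$ there is a
non-zero multiple of $f_j$ in $V$, whence $f_j\in V$. Thus $k+2$ internal points
are collinear, a contradiction.
\qed

For $q\equiv3\pmod4$ two different ranks occur in (\ref{rank3}). We give two
lower bounds for $R_{(q-1)/2}$. After that we show that the preceding argument
tolerates a value of $r_1$ somewhat above $k$.

\begin{lemma}\label{l-wronski}
If $n\geq k$, then $r_2\geq k-\sqrt q-q/p$.
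\end{lemma}
\proof
By passing to a subset we may assume $n=k$. Let $N:=\dim V_2=k-r_2$ be positive.
The non-zero elements of $V_2$ have exactly $N$ different degrees, none above
$2k-4$. Suppose that these fall into $\nu$ residue classes modulo $p$. Let $e_i$
be the least degree in the $i$--th class, and choose $g_i\in V_2$ of degree
$e_i$. If that class contains $N_i$ degrees, then the largest of them is at least
$e_i+p(N_i-1)$. As these $\nu$ largest degrees are distinct,
\[ \sum_i e_i+p(N-\nu)\leq\nu(2k-4)-\binom\nu2 . \]
The Wronskian $W:=W(g_1,\ldots,g_\nu)$ is non-zero of degree
$\sum e_i-\binom\nu2$. Indeed, its coefficient in that degree is a non-zero
multiple of the Vandermonde determinant of $e_1,\ldots,e_\nu$, and these are
distinct modulo $p$.

Fix $j$. After a change of basis in the span of the $g_i$, which multiplies $W$
by a non-zero constant, $g_2,\ldots,g_\nu$ are divisible by $f_j^2$. We have
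\[ W=f_j^{2\nu}\,W(g_1/f_j^2,\ldots,g_\nu/f_j^2). \]
In the last determinant only the derivatives of $g_1/f_j^2$ can have
denominators, and these divide $f_j^{\nu+1}$. So $f_j^{\nu-1}$ divides $W$. This
holds for all $j$, whence
\[ 2k(\nu-1)\leq\deg W\leq\nu(2k-4)-\nu(\nu-1)-p(N-\nu). \]
Therefore $p(N-\nu)+\nu^2\leq q+1-3\nu<q$, and $N\leq\sqrt q+q/p$.
\qed

\begin{lemma}\label{l-moment}
As $q\to\infty$ we have $R_{(q-1)/2}\geq(1-o(1))\,nq/(n+q)$, uniformly for all
replacements with $n\geq k$.
\end{lemma}
\proof
Let $q>3$, and let $\Psi$ be the set of characters of order $e:=(q-1)/2$. For
$\psi\in\Psi$ the Hermitian matrix $G:=M_\psi M_\psi^*$ has rank $R_e$ and
diagonal entries $q+1$. The Cauchy--Schwarz inequality for its eigenvalues gives
\begin{equation}\label{cs}
n^2(q+1)^2\leq R_e\Bigl(n(q+1)^2+\sum_{i\neq j}|G_{ij}|^2\Bigr).
\end{equation}
Fix $i\neq j$. The discriminant $D(y)$ of $f_i-yf_j$ is an irreducible quadratic
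polynomial in $y$, and $f_i(x)/f_j(x)=y$ has $1+\chi(D(y))$ solutions $x$. As
$\psi$ is non-trivial, $G_{ij}=\sum_{y\neq0}\psi(y)\chi(D(y))$. Thus
\[ |G_{ij}|^2=\sum_{u\neq0}\psi(u)C(u),\qquad
   C(u):=\sum_{y\neq0}\chi\bigl(D(y)D(uy)\bigr). \]
Always $|C(u)|\leq q$. Weil's bound \cite[Theorem 5.41]{LN} states that
$|\sum_{y\in F}\chi(g(y))|\leq3\sqrt q$ for a squarefree quartic $g$. So
$|C(u)|\leq3\sqrt q+1$, unless $D(uy)$ is proportional to $D(y)$. That happens
only for $u=1$, and for $u=-1$ if $D$ is even. The polynomial $D$ is even
exactly when $f_i,f_j$ are conjugate under the polarity of $\Gamma$. Two points
have only one common conjugate. If $d_i$ points of $\Delta$ are conjugate to
$f_i$, then $\sum\binom{d_i}2\leq\binom n2$, so there are $O(n^{3/2})$ conjugate
pairs.

Let $w(u)$ be the mean of $\psi(u)$ over $\Psi$. By M\"obius inversion,
\[ \#\Psi\cdot w(u)=\sum_{t\mid e}\mu(e/t)\sum_{\psi^t=1}\psi(u). \]
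Each inner sum is non-negative, and its values for $u\in F^\times$ add up to
$q-1$. The number $e$ has $q^{o(1)}$ divisors and $\#\Psi=q^{1-o(1)}$, whence
$\sum_u|w(u)|\leq q^{o(1)}$. Also $|w(u)|\leq1$. So the mean of
$\sum_{i\neq j}|G_{ij}|^2$ over $\Psi$ is at most
\[ n^2\bigl(q+q^{1/2+o(1)}\bigr)+O(n^{3/2}q)=(1+o(1))\,n^2q . \]
The assertion follows by averaging (\ref{cs}).
\qed

The next proof follows Castelnuovo's method of bounding the genus of a curve by
means of a generic hyperplane section. To cover all characteristics we use the
linear version of Kneser's theorem \cite{HLX,BSZ}: {\em Let $L/L_0$ be a field
extension, let $A,B\subset L$ be non-zero $L_0$--subspaces of finite dimension,
and let $AB$ be the span of their products. Then
$\dim AB\geq\dim A+\dim B-\dim H$, where $H$ is the field
$\{y\in L\mid yAB\subset AB\}$.}

\begin{lemma}\label{l-cast}
Let $K$ be an algebraically closed field and $h\geq1$. Let $V\subset K[T]$ be a
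subspace of dimension $h+1$ whose elements have degree less than $3h$. Suppose
that $n$ mutually disjoint $2$--subsets of $K$ are given, and that for each of
them the elements of $V$ vanishing on it form a subspace of codimension at most
one. If $n>5h$, then some rational function of degree two is constant on each
of more than $n-h$ of these pairs.
\end{lemma}
\proof
Let $b$ be the greatest common divisor of $V$. By L\"uroth's theorem, the
quotients of elements of $V$ generate a field $K(\tau)$, where $\tau$ is a
rational function of some degree $\gamma$. So the morphism from the projective
line to $\PG(h,K)$ defined by $V/b$ factors as $\Phi\circ\tau$. Here $\Phi$ is
given by a basis $G_0,\ldots,G_h$ of a space $U\subset K[t]$ without common
zeros, and the $G_i/G_0$ generate $K(t)$. If $e$ is the largest degree in $U$,
then
\begin{equation}\label{deg}
e\geq h,\qquad \gamma e+\deg b<3h .
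\end{equation}
In particular $\gamma\leq2$. Let $U^a$ be the span of the $a$--fold products
from $U$, with $U^0=K$. We claim that its codimension in the space of
polynomials of degree at most $ae$ does not exceed
\[ \sigma(e):=\sum_{i\geq1}\max\{0,\;e-(i+1)h/2\}. \]

Let $L_0:=K(u_0,\ldots,u_h)$ with indeterminates $u_i$. The $G_i$ are coprime, so
$G:=\sum u_iG_i$ is irreducible in $L_0[t]$ by Gauss's lemma. Hence
$L:=L_0[t]/(G)$ is a field of degree $e$ over $L_0$. As $G$ has no zero in $K$,
the field $K(t)$ embeds in $L$. Let $B\subset L$ be the $L_0$--span of the
$G_i/G_0$. It has dimension $h$, contains $1$, and generates $L$. Multiplication
by $G$ embeds $L_0\otimes U^{i-1}$ in the kernel of the surjection
$L_0\otimes U^i\to B^i$, $g\mapsto g/G_0^i$. Therefore
\[ \dim_K U^i-\dim_K U^{i-1}\geq\dim_{L_0}B^i . \]
Let $i\geq2$ and $H:=\{y\in L\mid yB^i\subset B^i\}$. If $B\subset H$, then
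$H=L=B^i$. Otherwise $\dim BH\geq2\dim H$, and Kneser's theorem for $B^{i-1}$
and $BH$ gives
\[ \dim B^i\geq\dim B^{i-1}+\tfrac12\dim BH\geq\dim B^{i-1}+h/2 . \]
So $\dim B^i\geq\min\{e,(i+1)h/2\}$ for all $i\geq1$. Summation over
$i\leq a$ proves the claim.

At most $\deg b$ of the given pairs contain a zero of $b$. Every other pair
$\{z,z'\}$ satisfies $\Phi(\tau(z))=\Phi(\tau(z'))$. Whenever
$\tau(z)\neq\tau(z')$ for such a pair, join these two points of the projective
line by an edge. This yields a multigraph without isolated vertices and with
valencies at most $\gamma$. Let it have $v$ vertices and $c$ components. Since
$\gamma\leq2$, there are at most $\gamma(v-c)$ edges. Regard polynomials of
degree at most $ae$ as binary forms of degree $ae$, and evaluate them at fixed
representatives of the vertices. For large $a$ this mapping onto $K^v$ is
surjective. The image of $U^a$ has dimension at most $c$, because $\Phi$ is
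constant on each component. Hence $v-c\leq\sigma(e)$. So $\tau$ is constant on
all but at most
\[ \deg b+\gamma\,\sigma(e) \]
of the pairs.

If $\gamma=1$, then $\tau$ is injective. The function $\sigma(e)-e$ is
non-decreasing for $e\geq h$, so (\ref{deg}) gives
$n\leq3h-e+\sigma(e)\leq\sigma(3h)=5h$, contrary to our hypothesis. Thus
$\gamma=2$. Then $e<3h/2$, $\sigma(e)=e-h$, and $\deg b+2(e-h)<h$.
\qed

\begin{lemma}\label{l-stable}
Let $\rho\geq0$ be an integer with $7\rho+3<k$. A replacement with
$r_1\leq k+\rho$ has at most $k+1+3\rho$ points.
\end{lemma}
\proof
Otherwise pass to a subset with $n=k+2+3\rho$; this does not increase $r_1$. Put
$h:=2\rho+1$, so that $n>5h$. By Lemma~\ref{l-rel}, $V_1$ has a subspace of
dimension $h+1$, and all degrees are at most $6\rho+2<3h$. Extend the scalars to
the algebraic closure of $F$, and apply Lemma~\ref{l-cast} to the pairs of roots
of the $f_j$. Write the resulting function as $\tau_1/\tau_0$ with polynomials
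of degree at most two. If it is constant on the roots of $f_j$, then $f_j$ is a
linear combination of $\tau_0$ and $\tau_1$. So more than $n-h>k$ internal
points are collinear, which is impossible.
\qed

\begin{theo}\label{t-three}
If $q\equiv3\pmod4$, then
\begin{equation}\label{main3}
\frac{q+3}2\leq m(q)\leq\frac{q+3}2+8\Bigl(\sqrt q+\frac qp\Bigr).
\end{equation}
Furthermore, $m(q)\leq(3/4+o(1))\,q$ as $q\to\infty$, uniformly in $p$.
\end{theo}
\proof
The lower bound is in Remark~\ref{r-ex}. Take a replacement with $n=m(q)$ and
put $\rho:=\lfloor\sqrt q+q/p\rfloor$. Lemmas~\ref{l-rank} and \ref{l-wronski}
give $r_1\leq2k-r_2\leq k+\rho$. If $7\rho+3<k$, then $n\leq k+1+3\rho$ by
Lemma~\ref{l-stable}. If not, then
$n\leq q=2k-1\leq k+2+7\rho\leq k+1+8\rho$. This proves (\ref{main3}).

Now fix $\varepsilon>0$ and suppose that $n\geq(3/4+\varepsilon)q$. By
Lemma~\ref{l-moment} there is a $\delta\in(0,1/14)$, depending only on
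$\varepsilon$, such that $R_{(q-1)/2}\geq(3/7+\delta)q+1$ for large $q$. Then
Lemma~\ref{l-rank} gives $r_1\leq k+\rho$ with
$\rho:=\lfloor(1/14-\delta)q\rfloor$. For large $q$ we have $7\rho+3<k$, and
Lemma~\ref{l-stable} yields $n\leq5q/7+3/2<3q/4$, a contradiction.
\qed

\begin{remark}
{\em
By Theorems~\ref{t-one} and \ref{t-three}, $m(q)/q\to1/2$ as $p\to\infty$, and
$m(p)=p/2+O(\sqrt p)$ for all odd primes $p$. The natural statement would be
that $m(q)\leq(q+3)/2$ for {\em all}\/ odd $q$, so that the sets of
Remark~\ref{r-ex} are optimal whenever $q\equiv3\pmod4$. For
$q\equiv3\pmod4$, $q>3$, we have neither proved nor disproved this. The obstacle
is that $\omega$ and $\chi\omega$ are then not Galois conjugate. Nor do we decide
between the two values in Theorem~\ref{t-one} when $q>5$.
}
\end{remark}

\begin{remark}
{\em
For even $q>2$ only the empty set is a replacement, since (\ref{avoid}) always
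fails. If $\lambda(1)=1$, a translation of $a$ and $b$ reduces this to the fact
that every element of $F$ is a product of two distinct elements. If
$\lambda(1)=0$, note that $\lambda(u^2)$ is the square of a linear function of
$u$. So there is a $u\neq0$ for which $\lambda(u)$ and $\lambda(u^2)$ are both
zero or both non-zero, and $a+b$ can be any non-zero element.
}
\end{remark}

\begin{remark}
{\em
The set $\Acal$ defines the second order generalized Reed--Muller code in two
variables, with parameters $[q^2,6,q^2-2q]$. The proof of Theorem~\ref{t-char}
also rules out repeated points. Hence $n$ columns can be appended to a generator
matrix so as to give a $[q^2+n,6,q^2-2q+n]$--code if, and only if, $n\leq m(q)$.
Appending $n\geq1$ points of $\Gamma$ instead gives a minimum distance which is
smaller by one. For $q=n=3$ the extension is the extended ternary Golay code;
cf.\ \cite{Hav1,Hav2}.
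}
\end{remark}

\begin{remark}\label{r-earlier}
{\em
Exterior sets of {\em external}\/ points have at most $(q+1)/2$ elements, since
each point uses up two of the $q+1$ tangents. Blokhuis, Seress, and Wilbrink
\cite{BSW} showed that the sets of this size are collinear if $q\equiv1\pmod4$,
and that there are other examples for some $q\equiv3\pmod4$. So in their problem
too the second residue class is the harder one. Van de Voorde \cite{V}
determined when the external points on an external line can be extended to an
exterior set by a point off that line. The construction in Remark~\ref{r-ex} is
the counterpart of hers. Internal points lie on no tangents, and counting
bisecants gives only the bound $q$. We know of no earlier bound for them of the
form $cq$ with $c<1$.
}
\end{remark}

\begin{remark}
{\em
Several of our tools come from elsewhere. Up to normalization, the sums $G_{ij}$
in Lemma~\ref{l-moment} are the Legendre sums attached to the principal series
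of $\mathrm{PGL}(2,q)$. Long, Plaza, Sin, and Xiang \cite{LPSX} use such sums and
their Galois conjugates in a rank computation for intersecting families in
$\mathrm{PSL}(2,q)$. Comparing the degree of a Wronskian with its forced zeros,
as in Lemma~\ref{l-wronski}, is a classical device; see, e.g., \cite{GK}. The
growth estimate for $B^i$ in Lemma~\ref{l-cast} is a linear analogue of a theorem
of Olson; cf.\ \cite{EL}.
}
\end{remark}

\begin{thebibliography}{99}
\bibitem{BSZ} C.~Bachoc, O.~Serra, G.~Z\'emor, Revisiting Kneser's theorem for
field extensions, {\em Combinatorica} {\bf 38} (2018), 759--777.
\bibitem{BSW} A.~Blokhuis, \'A.~Seress, H.A.~Wilbrink, Characterization of
complete exterior sets of conics, {\em Combinatorica} {\bf 12} (1992), 143--147.
\bibitem{EL} S.~Eliahou, C.~Lecouvey, On linear versions of some addition
theorems, arXiv:0802.3523.
\bibitem{GK} V.~Guruswami, S.~Kopparty, Explicit subspace designs,
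{\em Combinatorica} {\bf 36} (2016), 161--185.
\bibitem{Hav1} H.~Havlicek, The Veronese surface in $\PG(5,3)$ and Witt's
$5$--$(12,6,1)$ design, {\em J. Combin. Theory Ser. A} {\bf 84} (1998), 87--94;
arXiv:1210.2055.
\bibitem{Hav2} H.~Havlicek, Giuseppe Veronese and Ernst Witt -- neighbours in
$\PG(5,3)$, {\em Aequationes Math.} {\bf 58} (1999), 85--92; arXiv:1210.1926.
\bibitem{H} J.W.P.~Hirschfeld, {\em Projective Geometries over Finite Fields},
Clarendon Press, Oxford, 1979.
\bibitem{HT} J.W.P.~Hirschfeld, J.A.~Thas, {\em General Galois Geometries},
Oxford University Press, Oxford, 1991.
\bibitem{HLX} X.-D.~Hou, K.H.~Leung, Q.~Xiang, A generalization of an addition
theorem of Kneser, {\em J. Number Theory} {\bf 97} (2002), 1--9.
\bibitem{LN} R.~Lidl, H.~Niederreiter, {\em Finite Fields}, 2nd ed., Cambridge
University Press, Cambridge, 1997.
\bibitem{LPSX} L.~Long, R.~Plaza, P.~Sin, Q.~Xiang, Characterization of
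intersecting families of maximum size in $PSL(2,q)$, arXiv:1608.07304.
\bibitem{V} G.~Van de Voorde, On sets without tangents and exterior sets of a
conic, arXiv:1201.0484.
\end{thebibliography}

\end{document}
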